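# Asymptotic controllability implies bounded feedback stabilization for linear systems in Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite-dimensional linear system can be globally stabilized by a bounded feedback exactly when every state can be driven asymptotically to zero by controls obeying the same bound. We prove this for arbitrary strongly continuous semigroups on Hilbert spaces, with no assumption of dissipativity, compactness or exponential stabilizability. The feedback is static for bounded control operators and for parabolic boundary control. For general admissible control operators it is sampled, with any prescribed period. We also identify the exact obstruction caused by saturation, which is not spectral. As an application, we obtain necessary and sufficient conditions for stabilizing cascades, including resonant PDE–PDE cascades.

## 1. Introduction

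### 1.1 The problem and known results

When can the system

$$\dot x=Ax+Bu,\qquad \|u\|\le 1, \tag{1}$$

be globally asymptotically stabilized by feedback?

In finite dimension, Sontag and Sussmann [1] proved that asymptotic null controllability with bounded controls is necessary and sufficient. Equivalently, $(A,B)$ is stabilizable and $A$ has no eigenvalue with positive real part. Explicit feedbacks are due to Teel [2] and Sussmann, Sontag and Yang [3]. Saturating a linear feedback is not enough, even for the triple integrator [4].

In infinite dimension, the general results give sufficient conditions under structural assumptions.

- Slemrod [5] treated contraction semigroups by saturated collocated damping. The recent results in this direction concern passive or monotone systems [6, 7, 8].
- There are sufficient conditions for some non-dissipative generators [9], and local results for unstable parabolic equations [10].
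- Marx, Brivadis and Astolfi [11] used forwarding to stabilize a contraction semigroup with compact resolvent driven by an ODE. They require a Hurwitz ODE, disjoint spectra and an observability condition. They ask about cascades of infinite-dimensional systems.
- Davron, Lissy and Marx [12] treat such cascades without an input constraint, when the first subsystem is exponentially stable and the second is conservative.

To my knowledge, no necessary and sufficient condition for general semigroups was known. We give one.

### 1.2 The main theorem

Let $X,U$ be real Hilbert spaces; spectral statements refer to their complexifications. Let $A$ generate a $C_0$-semigroup $T$ on $X$. Let $B\in\mathcal L(U,X_{-1})$ be admissible, meaning that for some $r\in[2,\infty)$ the operators

$$\Phi_tu=\int_0^tT(t-s)Bu(s)\,ds$$

are bounded from $L^r(0,t;U)$ to $X$.

A *trajectory* is a pair $\zeta=(x,u)$ with $u$ measurable and locally bounded and $x(t)=T(t)x(0)+\Phi_tu$. Its state $x$ is continuous. Write $|\zeta(t)|=\max\{\|x(t)\|,\|u(t)\|\}$.

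We call a family of trajectories *globally asymptotically stable* (GAS) if all its members tend to zero and there is a constant $L$ such that $\sup_t|\zeta(t)|\le L\|x(0)\|$ whenever $\|x(0)\|$ is small enough.

An *adjoint solution* is a function $p:[0,\infty)\to X$ with $p(s)=T(t-s)^*p(t)$ for $s\le t$. Formally, $\dot p=-A^*p$. On $(0,t)$ we define $B^*p$ as $\Phi_t^*p(t)$. Along any trajectory,

$$\langle p(t),x(t)\rangle-\langle p(s),x(s)\rangle=\int_s^t\langle B^*p,u\rangle. \tag{2}$$

Consider two conditions.

**(S)** Every $x_0\in X$ starts a trajectory with $x(t)\to0$ and $u$ bounded. The bound may depend on $x_0$.

**(N)** The only adjoint solution with $p(t)\to0$ and $\int_0^\infty\|B^*p\|<\infty$ is $p=0$.

Condition (S) does not involve the constraint in (1). It holds, for example, if $A+BK$ is strongly stable for some bounded $K$.

**Theorem 1.** *The following are equivalent.*

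**(a)** *Every $x_0\in X$ starts a trajectory with $\|u\|\le1$ and $x(t)\to0$.*

**(b)** *Conditions (S) and (N) hold.*

**(c)** *For every $h>0$ there is a continuous map $\kappa:X\to L^\infty(0,h;U)$, of class $C^\infty$ off the origin and with $\|\kappa\|\le1$, such that the closed loop*
$$u(jh+s)=\kappa(x(jh))(s),\qquad 0\le s<h,\quad j=0,1,\dots,$$
*is GAS.*

*If $T(t_0)B\in\mathcal L(U,X)$ for some $t_0\ge0$, they are also equivalent to:*

**(d)** *There is a continuous $k:X\to U$ with $\|k(x)\|\le\min\{1,L\|x\|\}$, of class $C^\infty$ off $\ker T(t_0)$, such that $\dot x=Ax+Bk(x)$ has a unique global mild solution from every state and is GAS.*

*The feedback in (d) can be chosen with the following properties.*

- **Robustness.** *There is a continuous $\rho\ge0$, positive off $\ker T(t_0)$, with $\|k\|+\rho\le1$, such that the family of all trajectories with $\|u-k(x)\|\le\rho(x)$ is GAS.*
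- **Decay rate.** *Suppose also that every $x_0$ starts an unconstrained trajectory with $|\zeta(t)|\le Me^{-\alpha t}\|x_0\|$, and fix $0<\beta<\alpha$. Then one can achieve $|\zeta(t)|\le M_\beta(x_0)e^{-\beta t}$ in closed loop, where $M_\beta$ is continuous and is $O(\|x_0\|)$ near zero.*

The hypothesis for (d) holds with $t_0=0$ whenever $B$ is bounded. This includes boundary control through an ODE actuator, as in [11]. It also holds for every analytic semigroup. By scaling, the bound $1$ can be replaced by any positive number.

### 1.3 Criteria and cascades

**Theorem 2.**

1. *Suppose $X=Y_0\supset\dots\supset Y_n=\{0\}$ are closed invariant subspaces and the semigroups induced on $Y_{j-1}/Y_j$ are bounded. Then (N) holds.*
2. *Suppose $A$ has compact resolvent and its generalized eigenvectors span a dense subspace. Then (N) holds if and only if $A$ has no eigenvalue with positive real part.*
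3. *Let $B$ be bounded and let $X=X_1\oplus X_2$ orthogonally, where $X_2$ is invariant and all orbits in $X_2$ are relatively compact. Suppose the system $(A_1,B_1)$ induced on $X_1\cong X/X_2$ is exponentially stabilizable by some $K_1\in\mathcal L(X_1,U)$. Then $(A,B)$ satisfies (d) if and only if $(A_1,B_1)$ does and*
$$A^*\varphi=i\beta\varphi,\quad \beta\in\mathbb R,\quad B^*\varphi=0\quad\Longrightarrow\quad\varphi=0. \tag{H}$$

By part 1, saturation is never an obstruction for a feedforward chain of dissipative systems, whatever its length and resonances. In part 3, neither subsystem needs to be stable. Part 3 also settles exactly when the cascades of [11] can be stabilized.

**Corollary 3.** *Consider*
$$\dot z=A_1z+B_1\sigma(u),\qquad \dot w=Sw+\Gamma z,$$
*with $z\in\mathbb R^n$ and $u\in\mathbb R^m$. Let $S$ have compact resolvent and generate a bounded semigroup on a Hilbert space $H$, and let $\Gamma\in\mathcal L(\mathbb R^n,H_{-1})$. Let $\sigma:\mathbb R^m\to\mathbb R^m$ be continuous and monotone, and vanish exactly at $0$.*

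*A bounded continuous feedback for which solutions exist globally and form a GAS family exists if and only if $A_1$ has no eigenvalue with positive real part and the cascade satisfies (H).*

### 1.4 Method and scope

We use three ideas from finite dimension: inf-convolution of control Lyapunov functions [13], implicit gain scheduling [14], and partitions of unity [15]. Condition (N) is related to the integral criteria for constrained controllability in [16].

Two new difficulties arise. First, convergence in (a) is generally not uniform on bounded sets. Without compactness, strict decrease of a Lyapunov function does not imply convergence. We therefore build a scale of convex functions, each vanishing near the origin, and force the trajectory through the entire scale. Second, these functions may be unbounded on bounded sets, so a fixed smoothing parameter does not suffice. We use a state-dependent parameter that can decrease only slowly along trajectories.

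The feedback is defined through convex optimal control problems and is not given in closed form. For hyperbolic boundary control without an actuator, we obtain (c) but do not claim (d).

## 2. Equivalence of (a) and (b)

**Lemma 4.** *Under (S) there is $C\ge1$ such that every $x_0$ starts a trajectory with $|\zeta(t)|\to0$ and $\sup_t|\zeta(t)|\le C\|x_0\|$.*

*Proof.* The trajectories with $x\to0$ and $u$ bounded form a closed subspace of $C_0([0,\infty);X)\times L^\infty(0,\infty;U)$. By (S), the map $\zeta\mapsto x(0)$ is onto. The open mapping theorem gives the bound.

To obtain $u\to0$ as well, follow such a trajectory for at least one unit of time, until $\|x\|\le\|x_0\|/2$. Then restart from the current state and repeat. ∎

**(a) implies (b).** Condition (S) is immediate. Let $p$ be as in (N). Start a trajectory from (a) at time $s$ and let $t\to\infty$ in (2). This gives $|\langle p(s),x_0\rangle|\le\int_0^\infty\|B^*p\|$ for every $x_0\in X$. Hence $p(s)=0$.

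**(b) implies (a).** Suppose (S) holds but (a) fails at $x_0$. By Lemma 4, for each integer $j\ge1$ the convex set $\{T(j)x_0+\Phi_ju:\|u\|\le1\}$ misses the open ball of radius $1/C$. Separation gives a unit vector $\varphi_j$ with

$$d_j:=\langle\varphi_j,T(j)x_0\rangle\ge 1/C+\|\Phi_j^*\varphi_j\|_{L^1}.$$

Put $p_j(s)=T(j-s)^*\varphi_j/d_j$ on $[0,j]$. Then

$$\langle p_j(0),x_0\rangle=1,\qquad \|p_j(j)\|\le C,\qquad \int_0^j\|B^*p_j\|\le1.$$

Apply (2) to the trajectories of Lemma 4 started at time $s$. This gives $\|p_j(s)\|\le C^2+C$.

A diagonal subsequence converges weakly at all integer times. The limits define a bounded adjoint solution $p$ with $\langle p(0),x_0\rangle=1$. By weak lower semicontinuity, $\int_0^\infty\|B^*p\|\le1$. Applying (2) to the same trajectories and letting $t\to\infty$ yields

$$\|p(s)\|\le C\int_s^\infty\|B^*p\|\longrightarrow0.$$

So (N) fails. ∎

Both (c) and (d) plainly imply (a). In Sections 3 and 4 we assume (a).

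## 3. A scale of convex Lyapunov functions

### 3.1 Construction

Let $\mathcal Z(x_0)$ be the set of trajectories from $x_0$ with $\|u\|\le1$ and $|\zeta(t)|\to0$. It is nonempty: use (a) until $\|x\|\le1/C$, then use Lemma 4.

For integers $n\ge0$ and $0\le\theta\le1$, set

$$g_n(s)=(2^ns-1)_+,\qquad g_{n+\theta}=(1-\theta)g_n+\theta g_{n+1}.$$

For $\tau\ge0$, define

$$V_\tau(x_0)=\inf_{\zeta\in\mathcal Z(x_0)}\ \sup_{t\ge0}\ e^t g_\tau(|\zeta(t)|),\qquad c_\tau=\min\{1,2^{3-\tau}\}.$$

The supremum is finite however slowly $\zeta$ decays, because $g_\tau$ vanishes near zero.

**Lemma 5.**

1. *$V_\tau(x)\ge g_\tau(\|x\|)$, and $V_\tau(x)=0$ if $C\|x\|\le2^{-\tau-1}$.*
2. *For $0<\theta\le\theta'\le1$,*
$$V_{n+\theta}\le V_{n+\theta'}\le(\theta'/\theta)V_{n+\theta}. \tag{3}$$
3. *$V_\tau(x)$ is convex in $x$, nondecreasing in $\tau$, and jointly continuous. Its subgradients are locally bounded in $x$, uniformly for bounded $\tau$.*
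4. *Suppose $\tau=0$ or $V_\tau(y_0)<3$. For each $\varepsilon>0$ there is a trajectory $(y,v)$ from $y_0$ with*
$$\|v\|\le c_\tau,\qquad V_\tau(y(t))\le e^{-t}\big(V_\tau(y_0)+\varepsilon\big).$$

*Proof.* Part 1 follows by taking $t=0$ and from Lemma 4. Part 2 and monotonicity in $\tau$ hold for $g_\tau$, hence for $V_\tau$.

Convexity follows from linearity of the system, since $g_\tau$ is convex and nondecreasing. A finite convex function that is bounded near one point is continuous everywhere. So each $V_\tau$ is continuous. The inequality $0\le V_\tau\le V_n$ for $\tau\le n$ gives the subgradient bounds.

As a function of $\tau$, $V_\tau(x)$ is an infimum of continuous nondecreasing functions, so it is right-continuous. It is left-continuous by (3). Separate continuity and monotonicity in $\tau$ imply joint continuity.

For part 4, take a nearly optimal trajectory. Shifting it by time $t$ multiplies its cost by at most $e^{-t}$. If its cost is below $3$, then $\|v\|\le2^{2-\lfloor\tau\rfloor}\le2^{3-\tau}$. If $\tau=0$, then $c_\tau=1$ and the bound is automatic. ∎

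### 3.2 Scheduling

Put $a(\tau)=1+e^{-\tau}$. For $x\ne0$, let $N(x)$ be the least integer $N\ge0$ with $2^N\|x\|\ge4$. Then $V_{N(x)}(x)\ge3$.

Let $G_\tau(x)$ be any jointly continuous function on $[0,\infty)\times(X\setminus\{0\})$ that is nondecreasing in $\tau$ and satisfies

$$G_\tau\le V_\tau,\qquad G_{N(x)}(x)\ge2. \tag{4}$$

For example, $G=V$ qualifies. Define

$$\tau(x)=\min\{\tau\ge0:G_\tau(x)\ge a(\tau)\}\le N(x).$$

The function $G_\tau(x)-a(\tau)$ is jointly continuous and strictly increasing in $\tau$. Therefore $\tau(\cdot)$ is continuous, and

$$\tau(x)>\tau'\iff G_{\tau'}(x)<a(\tau'). \tag{5}$$

If $\tau(x)>0$, then $G_{\tau(x)}(x)=a(\tau(x))$. Since $V_{\tau(x)}(x)>0$, Lemma 5(1) and the definition of $N$ give

$$2^{-\tau(x)}<2C\|x\|,\qquad\text{and}\qquad \|x\|<2^{3-\tau(x)}\ \text{ if }\tau(x)>0. \tag{6}$$

In particular, $c_{\tau(x)}\le16C\|x\|$. It also follows that

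$$0<\|x\|\le\frac1{2C},\quad \tau(x')\ge\tau(x)\quad\Longrightarrow\quad \tau(x)>0,\quad\|x'\|\le16C\|x\|. \tag{7}$$

So it suffices to make $\tau$ increase to infinity along the closed loop.

### 3.3 Proof of (c)

Take $G=V$. For $x\ne0$, let $\mathcal K(x)$ be the set of $v\in L^\infty(0,h;U)$ such that

$$\|v\|_\infty<c_{\tau(x)},\qquad V_{\tau(x)}\big(T(h)x+\Phi_hv\big)<e^{-h/2}V_{\tau(x)}(x).$$

This set is convex. It is nonempty: multiply a control from Lemma 5(4) by a number slightly less than $1$. For fixed $v$, both inequalities are open conditions on $x$.

Open subsets of Hilbert spaces admit locally finite $C^\infty$ partitions of unity subordinate to any open cover [17]. Hence there is a smooth selection $\kappa(x)\in\mathcal K(x)$. By (6), it extends continuously with $\kappa(0)=0$.

Let $x_j=x(jh)$. If some $x_j$ vanishes, the trajectory stays at zero. Until then, put $\tau_j=\tau(x_j)$.

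While $\tau_j=0$, the numbers $V_0(x_j)\ge2$ decrease geometrically, so this phase ends. Once $\tau_j>0$, (5) gives $\tau_{j+1}>\tau_j$. Suppose $\tau_j$ had a finite limit, lying in $(n,n+1]$. For large $j$, (3) would give

$$a(\tau_{j+1})=V_{\tau_{j+1}}(x_{j+1})\le\frac{\tau_{j+1}-n}{\tau_j-n}\,e^{-h/2}a(\tau_j).$$

In the limit this says $1\le e^{-h/2}$, which is false.

Thus $x_j\to0$ by (6), and (7) gives stability at the sampling times. On $[jh,(j+1)h)$, $|\zeta(t)|$ is at most a fixed multiple of $\|x_j\|$. This proves (c). ∎

## 4. Static feedback

### 4.1 Reduction

We first reduce to the case

$$B\in\mathcal L(U,X),\qquad \|T(t)\|\le e^{\omega t},\quad\omega>0. \tag{8}$$

Let $(\tilde T,\tilde B)$ be a system on a Hilbert space $Y$. Suppose $J\in\mathcal L(X,Y)$ maps trajectories to trajectories with the same control. Suppose also that some $R\in\mathcal L(Y,X)$ and $t_1\ge0$ satisfy

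$$RJ=T(t_1),\qquad JR=\tilde T(t_1).$$

Then (a) passes to $Y$: from $y_0$, apply zero control for time $t_1$, then apply a control for $Ry_0$. The exponential decay hypothesis passes in the same way.

Conversely, a feedback $k$ and margin $\rho$ on $Y$ give $k\circ J$ and $\rho\circ J$ on $X$. The closed loop on $Y$ determines $u$, and hence $x$, uniquely. Moreover,

$$\|x(t)\|\le\|R\|\,\|Jx(t-t_1)\|+\mathrm{const}\cdot\sup_{[t-t_1,t]}\|u\|\qquad(t\ge t_1).$$

On $[0,t_1]$ we have $\|x(t)\|\le\mathrm{const}\,(\|x_0\|+\sup\|u\|)$. So GAS and exponential decay pass back to $X$.

Apply this first with $Y=X$, $\tilde T=T$, $\tilde B=T(t_0)B$, $J=T(t_0)$ and $R=I$. This makes $B$ bounded.

Next choose $\omega>0$ above the growth bound of $T$. Let $Y$ be the completion of $X$ in the Hilbert norm

$$\|x\|_*^2=\int_0^\infty e^{-2\omega t}\|T(t)x\|^2\,dt.$$

Then $\|T(t)x\|_*\le e^{\omega t}\|x\|_*$, so $T$ extends to a $C_0$-semigroup on $Y$. Writing $T(1)=T(1-t)T(t)$ and integrating over $[0,1]$ gives $\|T(1)x\|\le\mathrm{const}\,\|x\|_*$. Take $J$ to be the inclusion, $\tilde B=JB$, and $R$ the extension of $T(1)$.

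We may therefore assume (8), and we apply Sections 2 and 3 to this reduced system.

### 4.2 Smoothing with a variable parameter

**Lemma 6.** *Let $\delta:X\setminus\{0\}\to(0,1]$ be locally bounded away from zero. There is a Lipschitz function $\eta$ on $X$, with $0<\eta\le\delta$ off the origin, such that*

$$\eta(x(h))\ge\eta(x(0))-h\,\delta(x(0))\qquad(0\le h\le1)$$

*for every trajectory with $\|u\|\le1$ and $x(0)\ne0$.*

*Proof.* Consider all open balls $D\subset X\setminus\{0\}$ whose centre $b$ lies in the domain of $A$ and whose radius $r$ is at most $1$. Put

$$K_b=e^\omega(1+\omega+\|Ab\|+\|B\|),\qquad \eta_D(x)=\frac{\inf_D\delta}{K_b}\,(r-\|x-b\|)_+.$$

Let $\eta=\sup_D\eta_D$. It is $1$-Lipschitz and at most $\delta$. It is positive off the origin because the domain of $A$ is dense.

If $x(0)\in D$, the identity

$$x(h)-b=T(h)(x(0)-b)+(T(h)b-b)+\Phi_hu$$

gives $\|x(h)-b\|\le\|x(0)-b\|+hK_b$. Hence $\eta_D(x(h))\ge\eta_D(x(0))-h\delta(x(0))$. This is trivial if $x(0)\notin D$. Take the supremum over $D$. ∎

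For a continuous convex function $V\ge0$ and $\eta>0$, its Moreau envelope is

$$F(x,\eta)=\min_y\Big\{V(y)+\frac{\|x-y\|^2}{2\eta}\Big\}.$$

We use the following standard facts [18]. The minimizer $y$ is unique, and $F$ is convex and differentiable in $x$. Its gradient $d=(x-y)/\eta$ belongs to $\partial V(y)$ and is $1/\eta$-Lipschitz in $x$.

If $V$ has a subgradient of norm at most $\Lambda$ at $x$, monotonicity of $\partial V$ and the subgradient inequality give

$$\|d\|\le\Lambda,\qquad V(x)-\tfrac12\eta\Lambda^2\le F(x,\eta)\le V(x). \tag{9}$$

**Lemma 7.** *Let $\eta$ be as in Lemma 6 and put $G(x)=F(x,\eta(x))$. Fix $x_0\ne0$, and let $y_0,d,\Lambda$ be as above at $(x_0,\eta(x_0))$. Let $c\le1$. Suppose that for every $\varepsilon>0$ there is a trajectory $(y,v)$ from $y_0$ with $\|v\|\le c$ and $V(y(t))\le e^{-t}(V(y_0)+\varepsilon)$.*

*Then every trajectory from $x_0$ with $\|u\|\le1$ satisfies, as $h\downarrow0$,*

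$$G(x(h))\le(1-h)G(x_0)+h(\omega+1)\Lambda^2\delta(x_0)+\int_0^h\big(\langle B^*d,u(t)\rangle+c\|B^*d\|\big)dt+o(h).$$

*Proof.* Write $\eta_0=\eta(x_0)$ and $\delta_0=\delta(x_0)$. For each $h$, choose $(y,v)$ with $\varepsilon=h^2$. By definition,

$$G(x(h))\le V(y(h))+\frac{\|x(h)-y(h)\|^2}{2\eta(x(h))}.$$

The first term is at most $(1-h)V(y_0)+o(h)$.

For the second term, $x(h)-y(h)=\eta_0T(h)d+\Phi_h(u-v)$. Here $\|\Phi_h(u-v)\|=O(h)$, and $T(h-t)^*T(h)d\to d$ uniformly for $0\le t\le h$. Expanding the square gives

$$\frac{\|x(h)-y(h)\|^2}{2\eta_0}\le\frac{\eta_0}2(1+2\omega h)\|d\|^2+\int_0^h\langle B^*d,u-v\rangle\,dt+o(h),$$

with a remainder uniform in $v$.

By Lemma 6, $\eta_0/\eta(x(h))\le1+h\delta_0/\eta_0+o(h)$. So replacing $\eta_0$ by $\eta(x(h))$ in the denominator adds at most $\frac12h\delta_0\|d\|^2+o(h)$.

Finally, use $G(x_0)=V(y_0)+\frac12\eta_0\|d\|^2$ and $\|v\|\le c$. The remaining error terms total

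$$h\big((\omega+\tfrac12)\eta_0+\tfrac12\delta_0\big)\|d\|^2\le h(\omega+1)\delta_0\Lambda^2.\qquad∎$$

**Lemma 8.** *Let $q:X\setminus\{0\}\to U$ and $c,m:X\setminus\{0\}\to(0,1]$ be continuous. There are a smooth $k$ and a continuous $\rho>0$ on $X\setminus\{0\}$ such that $\|k\|+\rho\le c$ and*

$$\|u-k(x)\|\le\rho(x)\quad\Longrightarrow\quad\langle q(x),u\rangle+c(x)\|q(x)\|\le m(x).$$

*Proof.* Put

$$k_0=-\frac{c\,q}{\|q\|+m/2},\qquad \rho=\frac12\min\Big\{c-\|k_0\|,\ \frac m{2+2\|q\|}\Big\}.$$

Then $\rho>0$ and $\langle q,k_0\rangle+c\|q\|\le m/2$. A smooth partition of unity gives $k$ with $\|k-k_0\|\le\rho$. Both claims follow. ∎

### 4.3 The feedback

Let $\Lambda(x)$ be one plus the supremum of the norms of all subgradients of $V_\tau$ at $x$, for $0\le\tau\le N(x)$. By Lemma 5, $\Lambda$ is locally bounded off the origin. Apply Lemma 6 with

$$\delta=\frac1{4(\omega+1)\Lambda^2}.$$

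Let $F_\tau$ be the Moreau envelope of $V_\tau$, and put $G_\tau(x)=F_\tau(x,\eta(x))$.

*The function $F$ is jointly continuous in $(\tau,x,\eta)$.* The envelopes inherit (3) and monotonicity in $\tau$. So the argument of Lemma 5 gives joint continuity in $(\tau,x)$. The remaining variable is controlled by

$$F_\tau(x,\eta')\le F_\tau(x,\eta)\le(\eta'/\eta)F_\tau(x,\eta')\qquad(\eta\le\eta').$$

*The gradient $\nabla_xF$ is also jointly continuous.* Let $f\le\hat f$ be two of these envelopes, where $\hat f$ has smoothing parameter $\hat\eta$. For every $e\in X$,

$$f(x)+\langle\nabla f(x),e\rangle\le\hat f(x+e)\le\hat f(x)+\langle\nabla\hat f(x),e\rangle+\frac{\|e\|^2}{2\hat\eta}.$$

Optimizing in $e$ gives

$$\|\nabla f(x)-\nabla\hat f(x)\|^2\le\frac2{\hat\eta}\big(\hat f(x)-f(x)\big).$$

Compare each of two nearby parameter pairs $(\tau,\eta)$ and $(\tau',\eta')$ with $(\max\{\tau,\tau'\},\min\{\eta,\eta'\})$. This proves continuity of the gradient in the parameters. Its Lipschitz bound in $x$ then gives joint continuity.

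Thus $G$ is jointly continuous and satisfies (3). It satisfies (4) by (9). Let $\tau(x)$ be its schedule from Section 3.2. Apply Lemma 8 with

$$q(x)=B^*(\nabla_xF_{\tau})(x,\eta)\big|_{\tau=\tau(x),\,\eta=\eta(x)},\qquad c(x)=c_{\tau(x)},\qquad m=\tfrac14.$$

Set $k(0)=0$ and $\rho(0)=0$. By (6),

$$\|k(x)\|+\rho(x)\le\min\{1,16C\|x\|\}. \tag{10}$$

### 4.4 Proof of (d) and robustness

**Well-posedness.** By (10) and Gronwall's inequality, a trajectory with $\|u-k(x)\|\le\rho(x)$ that reaches zero stays there. Off the origin, $k$ is locally Lipschitz, so the closed loop has unique local solutions.

Suppose a maximal solution in $X\setminus\{0\}$ ends at a finite time. Since $u$ is bounded, variation of constants shows that the solution has a limit there. By maximality this limit is zero. Extension by zero gives the unique global solution.

**Stability and convergence.** Take any trajectory with $\|u-k(x)\|\le\rho(x)$. As long as $x(t)\ne0$, put $\vartheta(t)=\tau(x(t))$.

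Fix $t$ and freeze $\tau=\vartheta(t)$. If $\tau>0$, the Moreau minimizer $y_0$ satisfies $V_\tau(y_0)\le G_\tau(x(t))\le2$. So in all cases Lemma 5(4) supplies the hypothesis of Lemma 7. We have $G_\tau(x(t))\ge1$, and $q$ and $c$ are continuous. Lemmas 7 and 8 therefore give

$$G_\tau(x(t+h))\le G_\tau(x(t))-\tfrac12h+o(h). \tag{11}$$

We draw three consequences.

1. While $\vartheta=0$, the continuous function $G_0(x(t))\ge2$ decreases at rate at least $1/2$. So $\vartheta$ cannot remain zero forever.

2. If $\vartheta(t)>0$, then (11) and (5) give $\vartheta(t+h)>\vartheta(t)$ for all small $h>0$. By continuity, $\vartheta$ is strictly increasing once it is positive.

3. Suppose $\tau=\vartheta(t)=n+\theta$ with $0<\theta<1$. Put $\tau'=\tau+\theta h/8$. By (3) and (11), for small $h>0$,
$$G_{\tau'}(x(t+h))\le\Big(1+\frac h8\Big)\Big(a(\tau)-\frac h2+o(h)\Big)\le a(\tau)-\frac h4+o(h)<a(\tau').$$
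Here we used $a\le2$ and $|a'|\le1$. By (5), the lower right derivative satisfies $D_+\vartheta\ge(\vartheta-n)/8$.

Suppose the trajectory never reaches zero and $\vartheta$ has a finite limit. By the first two consequences, this limit lies in some $(n,n+1]$, and $n<\vartheta(t)<n+1$ for all large $t$. The third consequence then forces $\vartheta$ to grow at a rate bounded away from zero, a contradiction.

Hence either $x$ reaches zero or $\vartheta\to\infty$. By (6), $x(t)\to0$. Estimates (7) and (10) complete the proof of GAS. ∎

### 4.5 The decay rate

Rescale time so that $\alpha=1$. A single function now replaces the scale:

$$V(x_0)=\inf_{\zeta\in\mathcal Z(x_0)}\sup_{t\ge0}e^t|\zeta(t)|.$$

It is convex, $V(x)\ge\|x\|$, and $V(x)\le M\|x\|$ when $M\|x\|\le1$. By (a) it is finite everywhere, hence continuous.

Let $\Lambda(x)$ be one plus the supremum of the norms of its subgradients at $x$. Put

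$$m(x)=\frac{1-\beta}4\min\{1,\|x\|\},\qquad \delta=\frac m{(\omega+1)\Lambda^2},\qquad c=\min\{1,2V\}.$$

Define $\eta,G,q,k,\rho$ as before, with no schedule. Since $c(x)\le2M\|x\|$, the well-posedness argument is unchanged. By (9), $\|x\|/2\le G(x)\le V(x)$.

The Moreau minimizer satisfies $V(y_0)\le V(x)$, so nearly optimal trajectories from $y_0$ have $\|v\|\le c(x)$. Lemmas 7 and 8 give, for the upper right derivative along the closed loop,

$$D^+G\le-G+2m\le-\beta G.$$

Hence $\|x(t)\|\le2V(x_0)e^{-\beta t}$ and $\|u(t)\|\le2M\|x(t)\|$. This completes the proof of Theorem 1. ∎

## 5. Proofs of Theorem 2 and Corollary 3

### Part 1

Let $p$ be an adjoint solution tending to zero. Suppose $p(t)\perp Y_j$ for all $t$, as is true for $j=n$. For $w\in Y_{j-1}$,

$$|\langle p(s),w\rangle|\le\|p(t)\|\operatorname{dist}(T(t-s)w,Y_j)\longrightarrow0\qquad(t\to\infty).$$

Descending induction gives $p=0$. ∎

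### Part 2

An eigenvalue with positive real part gives an eigenvector of $A^*$, and hence an exponentially decaying adjoint solution. This violates (N).

Conversely, let $p\to0$ be an adjoint solution. Let $w$ lie in the finite-dimensional generalized eigenspace of an eigenvalue $\lambda$ with $\operatorname{Re}\lambda\le0$. Then

$$\langle e^{-tA}w,p(s)\rangle=\langle w,p(s+t)\rangle\to0.$$

The left side is $e^{-\lambda t}$ times a polynomial, so it vanishes identically. Density gives $p(s)=0$. ∎

### Part 3

Let $P_1,P_2$ be the orthogonal projections onto $X_1,X_2$.

**Necessity.** Projecting by $P_1$ shows that (a) passes to $(A_1,B_1)$. If $\varphi\ne0$ violates (H), then $|\langle x(t),\varphi\rangle|$ is constant for every control, so (a) fails.

**Sufficiency.** As in part 1, an adjoint solution tending to zero is orthogonal to $X_2$. It is therefore an adjoint solution of $(A_1,B_1)$, which satisfies (N). So $(A,B)$ satisfies (N). It remains to prove (S), and we may complexify to do so.

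*Step 1: compact orbits.* Replace $A$ by $A+BK_1P_1$. This affects neither (S), nor (H), nor the orbits in $X_2$. For a free orbit $x(t)=T(t)x_0$, the component $P_1x(t)$ now decays exponentially, and

$$P_2x(n)=T(n)P_2x_0+\sum_{j<n}T(n-1-j)P_2T(1)P_1x(j).$$

The norms of the summands are summable uniformly in $n$. For fixed $j$, the $j$th summand stays in a compact set. Hence every orbit is relatively compact. Put $M=\sup_t\|T(t)\|$.

The Jacobs–de Leeuw–Glicksberg theorem [19, Theorem V.2.14] gives a bounded projection $P$ commuting with $T$ such that:

- $T(t)(I-P)\to0$ strongly;
- $PX$ is the closed span of the eigenvectors with imaginary eigenvalues.

Apply Dirichlet's simultaneous approximation theorem to finite sums of these eigenvectors. It shows that $T$ extends on $PX$ to a group bounded by $M$. It also shows that each $y\in PX$ satisfies $T(-t_j)y\to y$ along some sequence $t_j\to\infty$.

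*Step 2: a dense set.* We claim that the vectors

$$y=\int_0^\infty T(-s)PBv(s)\,ds, \tag{12}$$

with $v$ bounded and compactly supported, are dense in $PX$.

Otherwise some $\psi=P^*\psi\ne0$ is orthogonal to $T(-s)PBU$ for all $s\ge0$. The strong limits

$$Q_\beta=\lim_{t\to\infty}\frac1t\int_0^te^{i\beta s}T(-s)P\,ds$$

exist and are projections onto $\ker(A-i\beta)$; this is checked on eigenvectors and extended by density. For some $\beta$, the vector $\varphi=Q_\beta^*\psi$ is nonzero. It satisfies $A^*\varphi=-i\beta\varphi$ and $B^*\varphi=0$, contradicting (H).

*Step 3: halving the state at a uniform cost.* Let $\|x_0\|=1$. Choose $y,v$ as in (12) with $\|Px_0+y\|\le1/(8M)$. Put $e(t)=\Phi_tv-T(t)y$ for $t\ge0$. This function is bounded and tends to zero. Extend $v$ and $e$ by zero to negative times.

Take an integer $n\ge\|v\|_\infty+\|e\|_\infty+1$. Choose times $0<t_1<\dots<t_n$ with $\|T(-t_j)y-y\|\le1/(8M)$. Space them so widely that the functions $v(\cdot-t_j)$ have disjoint supports and

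$$\sum_j\|e(t-t_j)\|\le\|e\|_\infty+1\quad\text{for all }t.$$

The control $u=\frac1n\sum_jv(\cdot-t_j)$ has norm at most $1$ and produces

$$x(t)=T(t)\Big(x_0+\frac1n\sum_{t_j\le t}T(-t_j)y\Big)+\frac1n\sum_je(t-t_j).$$

Thus $\sup_t\|x(t)\|\le M+M\|P\|+2$ and $\limsup_{t\to\infty}\|x(t)\|\le1/4$.

The first bound is independent of $x_0$. Stop at a time at least $1$ when $\|x\|\le1/2$, rescale and repeat. This proves (S). ∎

### Proof of Corollary 3

First take $\sigma=I$. Choose a real $\mu$ in the resolvent set of $S$ and put $D=(\mu-S)^{-1}\Gamma$. The variable $\tilde w=w-Dz$ satisfies

$$\dot{\tilde w}=S\tilde w+(\mu D-DA_1)z-DB_1u.$$

So the cascade is a semigroup system with bounded control operator. The orbits of $S$ are relatively compact.

The two stated conditions are necessary for (a). Conversely, assume them. Applying (H) to vectors with zero $H$-component shows that $(A_1,B_1)$ satisfies the Hautus test for stabilizability. It satisfies (N) by Theorem 2(2). Theorem 2(3) now gives (d) for the cascade.

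Now take a general $\sigma$. Necessity is unchanged, because a bounded feedback makes $\sigma(u)$ uniformly bounded.

For sufficiency, note that $\sigma+\varepsilon I$ is continuous and strongly monotone for $\varepsilon>0$. So $s(v,\varepsilon)=(\sigma+\varepsilon I)^{-1}v$ is well defined and jointly continuous. We claim that

$$s(v,\varepsilon)\to0\quad\text{as }v\to0,\ \text{uniformly for }0<\varepsilon\le1. \tag{13}$$

Otherwise there are $v_j\to0$ and $\varepsilon_j\to\varepsilon\ge0$ such that $s_j=s(v_j,\varepsilon_j)$ satisfies $|s_j|\ge r>0$. Put $\lambda_j=r/|s_j|$, and pass to a subsequence with $\lambda_js_j\to e\ne0$. Average the monotonicity inequalities for the pairs $(y,s_j)$ and $(y,0)$, with weights $\lambda_j$ and $1-\lambda_j$. In the limit,

$$\langle\sigma(y)+\varepsilon y,\,y-e\rangle\ge0\quad\text{for all }y.$$

Letting $y$ approach $e$ from every direction gives $\sigma(e)+\varepsilon e=0$. This is impossible, since $\langle\sigma(e),e\rangle\ge0$ and $\sigma(e)\ne0$. So (13) holds.

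Choose $\nu\in(0,1]$ such that $|v|\le\nu$ implies $|s(v,\varepsilon)|\le1$ for $0<\varepsilon\le1$. Rescale the feedback of Theorem 1 so that $|k|+\rho\le\nu$. Define

$$\tilde k(x)=s(k(x),\rho(x))\quad(x\ne0),\qquad \tilde k(0)=0.$$

By (13), $\tilde k$ is continuous and bounded. It satisfies $|\sigma(\tilde k(x))-k(x)|\le\rho(x)$. By robustness, its closed-loop solutions form a GAS family.

Solutions exist on each interval $[0,t]$ by Schauder's theorem, because $B$ has finite rank and so $u\mapsto\Phi_{(\cdot)}u$ is compact from $L^\infty(0,t;U)$ to $C([0,t];X)$. Concatenation gives global solutions. ∎

## 6. Examples

**A fully resonant PDE–PDE cascade.** Let $\Omega$ be a smooth bounded connected domain. Let $O\subset\Omega$ be a neighbourhood of its boundary, and let $O'\subset\Omega$ be any nonempty open set. With Dirichlet conditions, consider

$$z_{tt}-\Delta z=\mathbf 1_Ou,\qquad w_{tt}-\Delta w=\mathbf 1_{O'}z_t,\qquad\|u(t)\|_{L^2}\le1.$$

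Both subsystems are conservative, their spectra coincide, and the free cascade has unbounded orbits. The first subsystem is exponentially stabilizable without constraint [20], and it satisfies (N) by Theorem 2(1).

To check (H), let $A_0$ be the skew-adjoint wave generator and put $D=\operatorname{diag}(0,\mathbf 1_{O'})$. An adjoint eigenvector satisfies

$$(A_0+i\beta)\varphi_2=0,\qquad(A_0+i\beta)\varphi_1=D\varphi_2.$$

Pairing the second equation with $\varphi_2$ gives $\langle D\varphi_2,\varphi_2\rangle=0$. Analyticity of Dirichlet eigenfunctions forces $\varphi_2=0$. If also $B^*\varphi=0$, the same argument on $O$ gives $\varphi_1=0$. By Theorem 2(3), a bounded static feedback globally stabilizes the cascade in the energy space.

**The spectral condition is not necessary.** On $X=U=L^2(0,\infty)$, consider $x_t=x_\xi+x+u$. Here $\|T(t)\|=e^t$, and every $\lambda$ with $\operatorname{Re}\lambda<1$ is an eigenvalue. Condition (S) holds with $u=-2x$.

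An adjoint solution $p(s)=T(t-s)^*p(t)$ vanishes on $(0,t-s)$ for every $t>s$, so it is zero. This exponentially unstable system is therefore globally stabilizable by bounded feedback.

**The spectral condition is not sufficient.** On the same spaces, for $\gamma\ge0$, consider

$$x_t=-x_\xi+\frac\gamma{1+\xi}x+u,\qquad x(t,0)=0.$$

Here $B=I$ and $\|T(t)\|=(1+t)^\gamma$. So the system is exactly controllable, satisfies (S), and has no spectrum in the open right half-plane.

Every adjoint solution satisfies $\|p(s+t)\|\ge(1+t)^{-\gamma}\|p(s)\|$. Hence (N) holds for $\gamma\le1$. For $\gamma>1$, the adjoint solution

$$p(t,\xi)=(1+\xi)^{-\gamma}\mathbf 1_{[t,t+1]}(\xi)$$

violates (N). Global stabilization by bounded feedback is thus possible **exactly when $\gamma\le1$**.

**Exponential stabilizability cannot be dropped from Theorem 2(3).** On complex $\ell^2\times\ell^2$, with $u\in\mathbb C$, consider

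$$\dot z_n=inz_n+u/n,\qquad\dot w_n=inw_n+z_n\qquad(n\ge1).$$

Condition (H) holds. The first subsystem satisfies (d), by Theorem 2(3) applied with $X_1=\{0\}$.

Start with $z$ equal to the $n$th unit vector and $w=0$, and let $|u|\le C$. Then $\operatorname{Re}(e^{-int}z_n)\ge1/2$ until time $n/(2C)$, at which point $|w_n|\ge n/(4C)$. For large $n$ this contradicts the conclusion of Lemma 4. So (S) fails, and no bounded feedback stabilizes the cascade.
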